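\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\begin{document}

\title[Centralizers in the verbal subgroup]{Restricted centralizers of commutators inside the verbal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a multilinear commutator word and $G$ a profinite group. We show that $w(G)$ is abelian-by-finite whenever the centralizer \emph{in $w(G)$} of every $w$-value is finite or open in $w(G)$. For an abstract group $G$, we show that if every $w$-value has at most $m$ conjugates under $w(G)$, then the derived subgroup of $w(G)$ has finite $(m,w)$-bounded order. Both results come from a property of commutators in arbitrary groups: given finitely many proper normal subgroups of finite index in $w(G)$, some $w$-value lies outside a fixed positive proportion of them.

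\medskip
\noindent{\it Keywords:} group words, profinite groups, centralizers, BFC-groups
\end{abstract}

\maketitle

\section{Introduction}

The centralizer of an element is called restricted if it is finite or has finite index. Shalev \cite{shalev} proved that a profinite group is abelian-by-finite if all its centralizers are restricted. A close relative of this result is B.~H.~Neumann's theorem \cite{bhn} that the derived subgroup is finite when conjugacy classes have bounded size.

Both theorems have versions for word-values. We write $G_w$ for the set of values of a word $w$ in $G$, and $w(G)$ for the subgroup they generate, topologically if $G$ is profinite. Multilinear commutator words are built from single variables by repeatedly forming $[u,v]$, where $u$ and $v$ have no variable in common. For such a word, Detomi, Morigi and Shumyatsky proved that $w(G)$ is abelian-by-finite if $G$ is profinite and all $w$-values have restricted centralizers in $G$ \cite{DMS20}. They also proved that $w(G)'$ is finite in any group in which the classes $x^G$, $x\in G_w$, have bounded size \cite{DMS19}. Later variations concern special commutators \cite{DMS23} and powers \cite{AS}.

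In these two theorems the conclusion is about $w(G)$, while the hypothesis involves the action of the whole of $G$. Our purpose is to show that the action of $w(G)$ on itself suffices.

\begin{theorem}\label{main}
Let $w$ be a multilinear commutator word, $G$ a profinite group and $W=w(G)$. Suppose that for every $x\in G_w$ the centralizer $C_W(x)$ is finite or open in $W$. Then $W$ is abelian-by-finite. If all these centralizers are open in $W$, then $W'$ is finite.
\end{theorem}

This contains the main theorem of \cite{DMS20}. The hypothesis is strictly weaker, as the group $\mathbb Z_p\rtimes\mathbb Z_p^\times$ with $w=[x,y]$ shows.

\begin{theorem}\label{bfc}
Let $w$ be a multilinear commutator word, $G$ a group and $W=w(G)$. If $|x^W|\le m$ for every $x\in G_w$, then $W'$ is finite and its order is bounded in terms of $m$ and $w$.
\end{theorem}

Under this hypothesis, Dierings and Shumyatsky \cite{DS} showed for $w=[x,y]$ that $\gamma_3(W)$ is finite, and left open whether $W'$ is finite. For general multilinear commutator words it was shown in \cite{DMS19} that $[w(W),W]$ is finite. Theorem \ref{bfc} settles the question for all these words at once. Unlike the earlier results, it gives a necessary and sufficient condition: $W'$ is finite precisely when the $W$-classes of $w$-values have bounded size.

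There is also a consequence for ranks.

\begin{corollary}\label{rank}
Let $w$ be a multilinear commutator word, $G$ a pro-$p$ group and $W=w(G)$. Then $W'$ has finite rank if and only if $[W,x]$ has finite rank for every $x\in G_w$.
\end{corollary}

We now describe the method. The usual arguments start from a value with a conjugacy class of maximal size, and vary its entries inside the core of a centralizer. They are not available here, because a subgroup of finite index in $W$ may have trivial core in $G$. We replace them with the following theorem.

\begin{theorem}\label{avoid}
For every multilinear commutator word $w$ there is $\eps>0$ with the following property. If $G$ is any group and $N_1,\dots,N_r$ are proper normal subgroups of finite index in $w(G)$, then some $w$-value of $G$ lies outside $N_i$ for at least $\eps r$ indices $i$.
\end{theorem}

The $N_i$ need not be normal in $G$, and $\eps$ does not depend on their indices. If $W'$ is large, there are many suitably independent finite classes on which $W$ acts nontrivially. By Theorem \ref{avoid} a single $w$-value acts nontrivially on many of them, and this value must then have many conjugates.

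Section \ref{sec:aux} lists the known facts that we need. Theorem \ref{avoid} is proved in Section \ref{sec:comb}. The proof uses random subproducts, which come from computational group theory \cite{BLS}. It also cuts a verbal subgroup into sections on which a commutator is linear in one entry, an idea found in \cite{FM,FP}. Section \ref{sec:FC} deals with finite conjugacy classes, and Section \ref{sec:final} completes the proof of Theorem \ref{main}. Only that last step uses the deep results of \cite{DMS20}, and through them Zelmanov's work and the classification of finite simple groups.

Our results are confined to multilinear commutators. An example at the end shows that Theorem \ref{main} fails for some other words. We do not settle the conjecture, recalled in \cite{DMS20}, that $w(G)$ is locally finite when all $w$-values of a profinite group $G$ have finite order.

\section{Auxiliary lemmas}\label{sec:aux}

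Throughout, $w=w(x_1,\dots,x_n)$ is a multilinear commutator word. We use the conventions $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$. The subgroup of elements with finite conjugacy class in a group $H$ is denoted by $\Delta(H)$. In a profinite group, verbal and commutator subgroups are taken closed unless stated otherwise.

The next two statements collect results from \cite{DMS20}, numbered as in the arXiv version. Several of them are quoted there from earlier papers.

\begin{lemma}\label{known}
\begin{enumerate}
\item[(a)] In every group $G$ the $n$th derived subgroup $G^{(n)}$ is contained in $w(G)$ \cite[Lemma 2.1]{DMS20}.
\item[(b)] If $H$ is a group and $b\in\Delta(H)$, then the normal closure $[\Delta(H),b]^H$ is finite \cite[Lemma 2.3]{DMS20}.
\item[(c)] If $H$ is locally finite, $N$ is normal in $H$ and $C_H(x)$ is finite, then $C_{H/N}(xN)$ is finite \cite[Lemma 2.5]{DMS20}.
\item[(d)] A profinite group with finite derived subgroup has open centre \cite[Lemma 2.7]{DMS20}.
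\item[(e)] Let $O$ be an open normal subgroup of a profinite group $G$. The $w$-values having at least one entry in $O$ topologically generate an open subgroup of $w(G)$ \cite[Lemmas 4.1 and 4.2]{DMS20}.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{deep}
Let $G$ be a profinite group.
\begin{enumerate}
\item[(a)] If all $w$-values have restricted centralizers in $G$, then $G$ is soluble-by-finite \cite[Corollary 1.2]{DMS20}.
\item[(b)] If $G$ is soluble-by-finite and all $w$-values have finite order, then $w(G)$ is locally finite \cite[Proposition 6.1]{DMS20}.
\end{enumerate}
\end{theorem}

We also use Schur's theorem that $|H'|$ is bounded in terms of $|H:Z(H)|$ \cite[10.1.4]{rob}. The following observation provides our lower bounds for class sizes.

\begin{lemma}\label{count}
Let $1=M_0\le M_1\le\dots\le M_r$ be normal subgroups of a group $H$, and let $a\in H$. Suppose that for $t$ of the indices $i\in\{1,\dots,r\}$ there is $c_i\in H$ with $[a,c_i]\in M_i\setminus M_{i-1}$. Then $|a^H|\ge 2^t$.
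\end{lemma}

\begin{proof}
The subgroups $C_i=\{h\in H\mid [a,h]\in M_i\}$ form an ascending chain starting at $C_0=C_H(a)$. At each of the given indices, $c_i$ lies in $C_i\setminus C_{i-1}$.
\end{proof}

\section{Commutators avoiding subgroups}\label{sec:comb}

In this section $G$ is an abstract group. For subsets $S,T$ of $G$ put
$$S*T=\{[s,t]\mid s\in S,\ t\in T\}.$$
Let $S^{[k]}$ be the set of products of at most $k$ elements of $S\cup S^{-1}$. A random element of $S$ is given by a finitely supported probability distribution on $S$.

Let $B\le A$ be normal subgroups of $G$. We call a nonempty subset $S\subseteq A$ \emph{$\eps$-evasive in $A/B$} if the following holds: for every finite family of subgroups $H$ with $B\le H<A$, there is a random element $s$ of $S$ such that
$$\Pr(s\notin H)\ge\eps\quad\text{for each $H$ in the family.}$$
The subgroups $H$ need not be normal, and the distribution may depend on the family. When $B=1$ we say that $S$ is $\eps$-evasive in $A$. Such a set generates $A$ modulo $B$, as one sees by considering $H=\langle S\rangle B$.

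\begin{lemma}\label{basic}
Let $B\le A$ be normal subgroups of $G$ and let $\emptyset\ne S\subseteq A$.
\begin{enumerate}
\item[(a)] The set $A$ is $\frac12$-evasive in $A$.
\item[(b)] If $S^{[k]}$ is $\eps$-evasive in $A/B$, then $S$ is $\eps/k$-evasive in $A/B$.
\end{enumerate}
Now suppose that $S$ is $\eps$-evasive in $A/B$, and let $C$ be normal in $G$.
\begin{enumerate}
\item[(c)] The set $S$ is $\eps$-evasive in $AC/BC$.
\item[(d)] If $C\le B$ and $T$ is $\eps$-evasive in $B/C$, then $S\cup T$ is $\eps/2$-evasive in $A/C$.
\item[(e)] If $B\le C\le A$ and $|A:C|\le l$, then $C\cap S^{[2l]}$ is $\eps/l$-evasive in $C/B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given proper subgroups $H_1,\dots,H_r$ of $A$, pick $a_i\in A\setminus H_i$. Put $s=a_1^{e_1}\cdots a_r^{e_r}$, where the $e_i$ are independent and uniform in $\{0,1\}$. Let $H$ be one of the subgroups, and let $j$ be the first index with $a_j\notin H$. Once the exponents other than $e_j$ are fixed, the two possible values of $s$ are $xy$ and $xa_jy$, with $x\in H$. At most one of them lies in $H$.

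(b) Write a suitable random element of $S^{[k]}$ as a product of at most $k$ factors. Select one factor uniformly and invert it if necessary to obtain an element of $S$; for an empty product, select any element of $S$. A product lying outside $H$ has a factor outside $H$.

(c) If $BC\le H<AC$, then $B\le H\cap A<A$.

(d) Let $C\le H<A$. Either $B\le H$, or $C\le H\cap B<B$. Take a random element of $S$ for the subgroups of the first kind, and a random element of $T$ for the intersections $H\cap B$ of the second kind. Use each of the two with probability $\frac12$.

(e) Since $S$ generates $A$ modulo $C$, there is a transversal $E\subseteq S^{[l-1]}$ of $C$ in $A$ containing $1$. Let $\overline g\in E$ represent the coset of $g$. For $e\in E$ and $g\in A$ put $c(e,g)=eg(\overline{eg})^{-1}\in C$. Then
$$c(e,gh)=c(e,g)\,c(\overline{eg},h).$$
Hence, for $B\le H<C$, the set
$$H^*=\{g\in A\mid c(e,g)\in H\text{ for all }e\in E\}$$
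is a subgroup containing $B$. It is proper in $A$, because $c(1,g)=g$ for $g\in C$. Choose a random $s\in S$ avoiding each $H^*$ with probability at least $\eps$, and choose $e\in E$ uniformly and independently. Then $c(e,s)\in C\cap S^{[2l]}$ avoids each $H$ with probability at least $\eps/l$.
\end{proof}

Evasiveness passes to commutators as soon as one of the two entries behaves linearly.

\begin{lemma}\label{linear}
Let $A$ and $B$ be normal subgroups of $G$ with $[A,B,A]=1$. Suppose that $S$ is $\eps$-evasive in $A/C_A(B)$ and $T$ is $\delta$-evasive in $B/C_B(A)$. Then $S*T$ is $\eps\delta$-evasive in $[A,B]$.
\end{lemma}

\begin{proof}
Fix a finite family of proper subgroups $H$ of $[A,B]$. For each of them put
$$H^*=\{b\in B\mid [a,b]\in H\text{ for all }a\in A\}.$$
The identities $[a,bb']=[a,b][a^b,b']$ and $[a,b^{-1}]=[a^{b^{-1}},b]^{-1}$ show that $H^*$ is a subgroup. It contains $C_B(A)$, and it is proper in $B$ because $H\ne[A,B]$. So there is a random $t\in T$ with $\Pr(t\notin H^*)\ge\delta$ for each $H$.

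Condition on the value of $t$. Since $[A,B,A]=1$, the map $a\mapsto[a,t]$ is a homomorphism on $A$. Thus
$$H_t=\{a\in A\mid [a,t]\in H\}$$
is a subgroup containing $C_A(B)$, and it is proper in $A$ when $t\notin H^*$. Choose a random $s\in S$, with distribution depending on $t$, which avoids each of the proper subgroups $H_t$ with probability at least $\eps$. Then $\Pr([s,t]\notin H)\ge\eps\delta$ for each $H$.
\end{proof}

The next proposition removes the linearity assumption for soluble-by-finite groups.

\begin{proposition}\label{step}
Let $U$ and $V$ be normal subgroups of $G$. Let $Y$ and $Z$ be normal subsets of $G$ that are $\eps$-evasive in $U$ and $V$, respectively. Suppose that $W=[U,V]$ contains a soluble normal subgroup $N$ of $G$, of derived length at most $d$, with $|W:N|\le l$. Then $X=Y*Z$ is $\eps'$-evasive in $W$, where $\eps'>0$ depends only on $\eps$, $d$ and $l$.
\end{proposition}

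\begin{proof}
The set $X$ is normal in $G$ and generates $W$. In this proof ``bounded'' means bounded in terms of $\eps$, $d$ and $l$. For normal subgroups $B\le A\le W$ of $G$, say that $A/B$ is \emph{controlled} if $A\cap X^{[k]}$ is $1/k$-evasive in $A/B$ for some bounded $k$.

By Lemma \ref{basic}(c) and (d), control is preserved on passing from $A/B$ to $AC/BC$, and on forming an extension of two controlled sections. Part (c) also allows us to apply Lemma \ref{linear} in any quotient of $G$. By part (b), it is enough to show that $W/1$ is controlled.

For a normal subgroup $M$ of $G$ contained in $W$, define
$$R(M)=[M,V,U]\,[M,U,V]\,M'.$$
Then $M'\le R(M)\le M$, and the three subgroups lemma gives
\begin{equation}\label{three}
[M,W]\le R(M).
\end{equation}

\smallskip
\noindent\emph{Step 1. The section $R(M)/M'$ is controlled.}

We may assume that $M'=1$. Lemma \ref{basic}(a) and Lemma \ref{linear}, applied to the pair $M,V$, show that $M*Z$ is $\eps/2$-evasive in $[M,V]$. Applying Lemma \ref{linear} to the pair $[M,V],U$, we find that $(M*Z)*Y$ is $\eps^2/2$-evasive in $[M,V,U]$.

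Let $c\in M$, $z\in Z$ and $y\in Y$, and put $z_1=z^c\in Z$. Then $[c,z]=z_1^{-1}z$, so
$$[c,z,y]=[y,z_1]^{z_1^{-1}z}\,[y,z]^{-1}\in X^{[2]}.$$
Thus $[M,V,U]$ is controlled. Interchanging $U$ and $V$ replaces $X$ with $X^{-1}$, so $[M,U,V]$ is controlled too. Hence so is their product.

\smallskip
\noindent\emph{Step 2. The section $W/W'$ is controlled.}

By Step 1 we may assume that $R(W)=1$. Then $W$ is abelian and $[W,V]\le C_W(U)$.

In $G/[W,U]$, Lemma \ref{linear} applies to the pair $U,V$. It shows that $X$ is $\eps^2$-evasive in $W/[W,U]$. Similarly $X^{-1}=Z*Y$ is $\eps^2$-evasive in $W/[W,V]$, and therefore in $W/C_W(U)$.

Since $W$ is abelian, we can now apply Lemma \ref{linear} to the pair $W,U$. The set $X^{-1}*Y$ is $\eps^3$-evasive in $[W,U]$, and it is contained in $X^{[2]}$. So both $W/[W,U]$ and $[W,U]/1$ are controlled, as required.

\smallskip
\noindent\emph{Step 3. The sections $W/N$ and $N/N'$ are controlled.}

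Write $R=R(N)$. By \eqref{three}, the centre of $W/R$ has index at most $l$, so $W'R/R$ has bounded order. This group is generated by the image of $X*X\subseteq X^{[2]}$. Choosing uniformly among representatives for that image shows that $W'R/R$ is controlled.

Together with Step 2, this shows that $W/R$ is controlled. Hence $W/N$ is controlled, and so is $N/R$ by Lemma \ref{basic}(e). Step 1 now shows that $N/N'$ is controlled.

\smallskip
\noindent\emph{Step 4. If $M/M'$ is controlled, then so is $M'/M''$.}

Let $S=M\cap X^{[k]}$ be $1/k$-evasive in $M/M'$. By Step 1 we may assume that $R(M')=1$. Then \eqref{three} shows that $M'$ is central in $W$. In particular $[M,M,M]=1$ and $M'\le C_M(M)$. By Lemma \ref{linear}, the set $S*S$ is $1/k^2$-evasive in $M'$. It lies in $X^{[2k]}$, which proves the claim.

\smallskip
By Steps 3 and 4, all factors of the series
$$W\ge N\ge N'\ge\dots\ge N^{(d)}=1$$
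are controlled. Therefore $W/1$ is controlled.
\end{proof}

For normal subgroups $A_1,\dots,A_n$ of $G$, let $\X_w(A_1,\dots,A_n)$ be the set of values $w(a_1,\dots,a_n)$ with $a_j\in A_j$. It is a normal subset of $G$ contained in every $A_j$.

\begin{corollary}\label{soluble}
Suppose that $G$ has a soluble normal subgroup of derived length at most $d$ and index at most $l$. Then $\X_w(A_1,\dots,A_n)$ is $\eps$-evasive in the subgroup that it generates, where $\eps>0$ depends only on $w$, $d$ and $l$.
\end{corollary}

\begin{proof}
For a single variable this is Lemma \ref{basic}(a). If $w=[u,v]$, the set in question is $Y*Z$, where $Y$ and $Z$ are the corresponding sets of values of $u$ and $v$. Use induction and Proposition \ref{step}.
\end{proof}

We can now prove a slightly more general form of Theorem \ref{avoid}.

\begin{proposition}\label{general}
Let $A_1,\dots,A_n$ be normal subgroups of a group $G$ whose intersection has index at most $l$. Put $X=\X_w(A_1,\dots,A_n)$ and $K=\langle X\rangle$. If $N_1,\dots,N_r$ are proper normal subgroups of finite index in $K$, then there is a random element $x$ of $X$ with
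$$\Pr(x\notin N_i)\ge\eps\qquad(i=1,\dots,r),$$
where $\eps>0$ depends only on $w$ and $l$.
\end{proposition}

\begin{proof}
After enlarging the $N_i$ and discarding repetitions, we may assume that they are distinct maximal normal subgroups of $K$.

Let $O=A_1\cap\dots\cap A_n$. Lemma \ref{known}(a) gives $O^{(n+1)}\le K'$. So Corollary \ref{soluble} applies to $G/K'$ with $d=n+1$. It provides a random element of $X$ that avoids each $N_i\ge K'$ with probability at least some $\eps_0(w,l)>0$.

For the remaining $N_i$, the quotients $K/N_i$ are nonabelian simple groups, and $K$ maps onto their direct product. Each of them has a nontrivial $w$-value by Lemma \ref{known}(a). Hence there are $k_1,\dots,k_n\in K$ such that $w(k_1,\dots,k_n)$ lies outside all these $N_i$. This value belongs to $X$, since $K\le O$.

Use this value with probability $\frac12$, and the earlier random element with probability $\frac12$.
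\end{proof}

\begin{proof}[Proof of Theorem \ref{avoid}]
Apply Proposition \ref{general} with $A_1=\dots=A_n=G$. The expected number of indices $i$ with $x\notin N_i$ is at least $\eps r$.
\end{proof}

\section{Groups in which $w$-values are FC-elements of $w(G)$}\label{sec:FC}

\begin{proof}[Proof of Theorem \ref{bfc}]
Put $X=G_w$. We first check that, for $b\in X$, the normal subgroup $[W,b]$ of $W$ has $m$-bounded order. Since $X$ generates $W$ and $|b^W|\le m$, every $W$-conjugate of $b$ is obtained by conjugating with an element of $X^{[m]}$. So $[W,b]\le L'$, where $L$ is generated by $b$ and at most $m^2$ further elements of $X$. The centre of $L$ has index at most $m^{m^2+1}$, and Schur's theorem applies.

Set $M_0=1$. As long as $W/M_{i-1}$ is nonabelian, choose $b_i\in X$ that is not central in $W$ modulo $M_{i-1}$, and set
$$M_i=M_{i-1}[W,b_i].$$
Let $N_i$ be the kernel of the action of $W$ on the conjugacy class of $b_iM_{i-1}$ in $W/M_{i-1}$. It is a proper normal subgroup of finite index in $W$. If $a\in W\setminus N_i$, then some $W$-conjugate $c_i$ of $b_i$ satisfies
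$$[a,c_i]\in M_i\setminus M_{i-1}.$$

Suppose that $r$ steps have been performed. By Theorem \ref{avoid}, some $a\in X$ lies outside $N_i$ for at least $\eps r$ indices. Lemma \ref{count} gives $2^{\eps r}\le|a^W|\le m$. The process therefore stops after at most $\eps^{-1}\log_2m$ steps. When it stops, $W'=M_r$ is a product of $r$ normal subgroups of $m$-bounded order.
\end{proof}

In a profinite group, compactness makes a uniform bound on the class sizes unnecessary. The case $H=G$ of the next result is covered by \cite[Proposition 4.5]{DMS20}.

\begin{proposition}\label{FC}
Let $A_1,\dots,A_n$ be open normal subgroups of a profinite group $G$. Put $X=\X_w(A_1,\dots,A_n)$, and let $K$ be the closed subgroup generated by $X$. Let $H$ be a closed subgroup of $G$ with $X\subseteq\Delta(H)$, and let $D$ be the closure of $\Delta(H)$. Then $[K,D]$ is finite.
\end{proposition}

\begin{proof}
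Write $\Delta=\Delta(H)$ and note that $K\le D$. Suppose that $[K,D]$ is infinite. We construct finite normal subgroups $1=M_0<M_1<\cdots$ of $H$.

Given $M_{i-1}$, the density of $\Delta$ in $D$ yields $b_i\in\Delta$ with $[K,b_i]\not\le M_{i-1}$. Set
$$M_i=M_{i-1}[\Delta,b_i]^H,$$
which is finite by Lemma \ref{known}(b). By continuity, $[K,c]\le M_i$ for every $c\in b_i^H$.

Let $N_i$ be the kernel of the action of $K$ on the class of $b_iM_{i-1}$ in $H/M_{i-1}$. This class is finite, so $N_i$ is a proper open normal subgroup of $K$. For each $a\in K\setminus N_i$ there is $c_i\in b_i^H$ with $[a,c_i]\in M_i\setminus M_{i-1}$.

Each $N_i$ meets the abstract group generated by $X$ in a proper normal subgroup of finite index. By Proposition \ref{general}, there are $\eps>0$ and probability measures $\mu_1,\mu_2,\dots$ on $X$ such that
$$\mu_r(X\setminus N_i)\ge\eps\qquad\text{whenever }i\le r.$$
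The set $X$ is compact, so these measures have a weak$^*$ cluster point $\mu$. Each $X\setminus N_i$ is both open and closed in $X$, whence $\mu(X\setminus N_i)\ge\eps$ for all $i$. It follows that
$$\mu\Big(\bigcap_{j\ge1}\ \bigcup_{i\ge j}(X\setminus N_i)\Big)\ge\eps.$$
In particular, some $a\in X$ lies outside infinitely many of the $N_i$. By Lemma \ref{count} the class $a^H$ is infinite, contrary to the hypothesis.
\end{proof}

Taking $A_1=\dots=A_n=G$ and $H=w(G)$, we obtain the second assertion of Theorem \ref{main}.

\begin{corollary}\label{FCW}
Let $G$ be a profinite group in which every $w$-value has finitely many conjugates under $w(G)$. Then $w(G)'$ is finite.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{rank}]
Necessity is clear. For sufficiency, let $\Phi$ be the Frattini subgroup of $W'$, which is normal in $G$. For each $x\in G_w$, the image of $[W,x]$ in the elementary abelian group $W'/\Phi$ is finite. So $x\Phi$ has finitely many conjugates in $W/\Phi$. Corollary \ref{FCW}, applied to $G/\Phi$, shows that $W'/\Phi$ is finite.

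Hence $W'$ is topologically generated by finitely many commutators $[a_i,b_i]$ with $a_i,b_i\in G_w$. Thus $W'$ is the product of the finitely many normal subgroups $[W,b_i]$, and so it has finite rank.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:final}

In view of Corollary \ref{FCW}, only the first assertion remains to be proved. We may assume that $W$ is infinite.

\begin{lemma}\label{T}
Under the hypothesis of Theorem \ref{main}, if $W$ is infinite, then it has an open subgroup $T$ such that $C_W(t)$ is infinite for every $t\in T$.
\end{lemma}

\begin{proof}
Suppose first that some $w$-value $c$ has infinite order. Then $T=C_W(c)$ is infinite, and hence open in $W$. Every element of $T$ centralizes $\langle c\rangle$, so $T$ is as required.

Now suppose that all $w$-values have finite order. Since $W_w\subseteq G_w$, Theorem \ref{deep}(a) applies to the group $W$ and shows that it is soluble-by-finite. Choose an open normal subgroup $O_1$ of $G$ such that $O_1\cap W$ is soluble. By Lemma \ref{known}(a) we have $O_1^{(n)}\le O_1\cap W$, so $O_1$ is soluble. Theorem \ref{deep}(b) now shows that $W$ is locally finite.

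Let $T$ be the last term of the derived series of $O_1\cap W$ that is open in $W$. Then $T/T'$ is an infinite abelian group. By Lemma \ref{known}(c), no element of $T$ has finite centralizer in $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T$ as in Lemma \ref{T}, and choose an open normal subgroup $O$ of $G$ with $O\cap W\le T$. For $j=1,\dots,n$, let $X_j$ be the set of $w$-values whose $j$th entry lies in $O$. Let $K_j$ be the closed subgroup generated by $X_j$.

We have $X_j\subseteq O\cap W\le T$. Thus the elements of $X_j$ have infinite centralizers in $W$, and the hypothesis gives $X_j\subseteq\Delta(W)$. Let $D$ be the closure of $\Delta(W)$. By Proposition \ref{FC} with $H=W$, each $[K_j,D]$ is finite.

The subgroup $K=K_1\cdots K_n$ is contained in $D$. Therefore
$$K'\le[K,D]=[K_1,D]\cdots[K_n,D]$$
is finite. By Lemma \ref{known}(d), $Z(K)$ is open in $K$, and by Lemma \ref{known}(e), $K$ is open in $W$. So $Z(K)$ is an open abelian subgroup of $W$.
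\end{proof}

We close by showing that Theorem \ref{main} does not extend to all words. Let $P$ be the extraspecial group of order $7^3$ and exponent $7$. It has a fixed-point-free automorphism $\alpha$ of order $3$, acting as multiplication by $2$ on $P/P'$ and by $4$ on $P'$. Let $G=P^{\mathbb N}\rtimes\langle\alpha\rangle$, with $\alpha$ acting on each coordinate. The nontrivial values of the word $x^7$ are exactly the elements outside $P^{\mathbb N}$, and each has a centralizer of order $3$. These values generate $G$, which is not abelian-by-finite.

\end{document}
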